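# A one-page proof of the DDVV-type inequality for skew-symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Ge's sharp commutator inequality for real skew-symmetric matrices, including all equality cases. Summation by parts reduces the theorem to an estimate for orthonormal matrices, which follows from the Cauchy–Schwarz and Bessel inequalities. The same argument works in every compact Lie algebra. We also derive Ge's Simons-type inequality for Riemannian submersions, with its rigidity statements.

## 1. Introduction

Let $\mathfrak o(n)$ be the space of real skew-symmetric $n\times n$ matrices, with $\langle X,Y\rangle=\operatorname{tr}XY^t$. For $B_1,\dots,B_m\in\mathfrak o(n)$ put
$$F=\sum_{r,s=1}^m\|[B_r,B_s]\|^2,\qquad \sigma=\sum_{r=1}^m\|B_r\|^2 .$$
Both quantities are unchanged by simultaneous orthogonal conjugation, and by *mixing*, which means $B_r\mapsto\sum_sR_{sr}B_s$ with $R\in O(m)$. Tuples related by these operations are called *equivalent*.

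Let $C_1,C_2,C_3\in\mathfrak o(3)$ be the matrices $e_ie_j^t-e_je_i^t$ for $(i,j)=(1,2),(1,3),(2,3)$. Put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad T=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
$$D_1=\begin{pmatrix}J&0\\0&J\end{pmatrix},\qquad D_2=\begin{pmatrix}0&S\\-S&0\end{pmatrix},\qquad D_3=\begin{pmatrix}0&T\\-T&0\end{pmatrix}.$$
For $n>4$, the $D_r$ are padded with zeros.

**Theorem 1** (Ge [Ge, Theorem 1.1]). *Let $B_1,\dots,B_m\in\mathfrak o(n)$, not all zero.*

1. *If $n=3$, then $F\le\frac13\sigma^2$. Equality holds if and only if the tuple is equivalent to $(tC_1,tC_2,tC_3,0,\dots,0)$ for some $t>0$.*
2. *If $n\ge4$, then $F\le\frac23\sigma^2$. Equality holds if and only if the tuple is equivalent to $(tD_1,tD_2,tD_3,0,\dots,0)$ for some $t>0$.*

### Previous work

Ge's proof follows the method that Ge and Tang [GT] devised for the DDVV inequality $F\le\sigma^2$ for symmetric matrices. After seven lemmas and a reduction by compound matrices, it runs a continuity argument over $SO(n(n-1)/2)$. Closedness is proved by Lagrange multipliers on truncated simplices, and a second pass through that analysis gives the equality case. This is the proof recorded in the survey [GLTZ], and I know of no other proof of Theorem 1 in the literature.

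For symmetric matrices there are shorter routes. Lu [Lu] proves a weighted commutator inequality, by a case analysis and a determinant computation, and applies it to an extremal tuple. Li and Zhao [LZ, Appendix A] recently rederived the symmetric inequality from Lu's weighted one, using truncated normalized commutator norms.

The two-matrix bound $\|[X,Y]\|\le\|X\|\|Y\|$ on $\mathfrak o(n)$ is in [BL, BI]. Fox [Fo] proves the sharp two-element bound in all complex simple Lie algebras.

### What is new

Section 2 is a complete proof of Theorem 1. It makes three simplifications.

* **Summation by parts replaces the optimization.** It reduces the theorem to an unweighted estimate for orthonormal matrices. No continuity argument, extremal tuple, multiplier or weighted inequality is needed.
* **One Cauchy–Schwarz inequality replaces the case analysis.** Ge and Lu first determine which pairs of eigenvalues can be large. Our estimate holds for any set of pairs.
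* **The equality case comes from the same computation.** Our estimate sharpens [Ge, Lemma 2.3]. It forces an extremal tuple, once orthogonalized, to consist of three matrices of equal norm.

Orthogonalizing the tuple, putting one matrix in normal form, and applying Bessel's inequality to the large eigenvalues are ideas from [GT, Lu, Ge]. Inequality (2) below is the signless form of the Anderson–Morley bound for graph Laplacians [AM], and we prove it on the spot.

Sections 3 and 4 are not needed for Theorem 1. Section 3 extends it to compact Lie algebras. Section 4 proves its geometric application, [Ge, Theorem 1.2].

## 2. Proof of Theorem 1

**Lemma.** *If $H\in\mathfrak o(n)$ has norm $1$ and $Y_1,\dots,Y_p\in\mathfrak o(n)$ are orthonormal, then*
$$\sum_{s=1}^p\|[H,Y_s]\|^2\le\frac{p+\min(p,2)}2 .$$

*Proof.* Conjugate so that $H=\operatorname{diag}(\lambda_1J,\lambda_2J,\dots)$, with a final zero if $n$ is odd. Here $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\sum\lambda_i^2=\frac12$.

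The map $[H,\cdot\,]$ acts on the $2\times2$ block in position $(i,j)$ by $Z\mapsto\lambda_iJZ-\lambda_jZJ$. The matrices $I,J$ commute with $J$, while $S,T$ anticommute with it. So $\mathfrak o(n)$ is an orthogonal sum of invariant subspaces on which $[H,\cdot\,]$ multiplies lengths by the following factors:

* $\lambda_i+\lambda_j$ on the plane $V_{ij}$, $i<j$, of matrices supported in the blocks $(i,j)$ and $(j,i)$, with $(i,j)$ block in $\operatorname{span}(S,T)$;
* $\lambda_i-\lambda_j$ on the analogous plane made from $\operatorname{span}(I,J)$;
* $0$ on the diagonal blocks;
* $\lambda_i$ on the $i$th block of the last row and column, if $n$ is odd.

Only factors of the first kind can have square greater than $\frac12$. Let $\Gamma$ be the graph whose edges are the pairs $i<j$ with $w_{ij}:=(\lambda_i+\lambda_j)^2-\frac12>0$. Let $P_{ij}$ be the orthogonal projection onto $V_{ij}$. Then
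$$\|[H,Y]\|^2\le\tfrac12\|Y\|^2+\sum_{ij\in\Gamma}w_{ij}\|P_{ij}Y\|^2. \tag{1}$$

Suppose $\Gamma$ has $q$ edges and vertex degrees $d_i$. Each edge $ij$ satisfies $d_i+d_j\le q+1$, since no other edge contains both $i$ and $j$. By Cauchy–Schwarz,
$$\sum_{ij\in\Gamma}(\lambda_i+\lambda_j)^2\le\sum_{ij\in\Gamma}(d_i+d_j)\Big(\frac{\lambda_i^2}{d_i}+\frac{\lambda_j^2}{d_j}\Big)\le(q+1)\sum_i\lambda_i^2. \tag{2}$$
The right side is $\frac{q+1}2$, so $\sum_{ij\in\Gamma}w_{ij}\le\frac12$.

Since $\dim V_{ij}=2$, Bessel's inequality gives $\sum_s\|P_{ij}Y_s\|^2\le\min(p,2)$. Summing (1) over $Y=Y_1,\dots,Y_p$ proves the lemma. ∎

**Normalization.** Mix the $B_r$ so that their Gram matrix is diagonal, and omit the zero matrices. We may then write $B_r=\sqrt{x_r}\,E_r$, with $E_1,\dots,E_\ell$ orthonormal and $x_1\ge\dots\ge x_\ell>0$. Put $x_r=0$ for $r>\ell$, and let $c_{rs}=\|[E_r,E_s]\|^2$. Then
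$$F=\sum_{r,s}c_{rs}x_rx_s,\qquad\sigma=\sum_rx_r .$$

**The inequality for $n\ge4$.** Let $r\le k\le\ell$. Apply the Lemma to $H=E_r$ and the other $k-1$ matrices among $E_1,\dots,E_k$. Since $c_{rr}=0$,
$$\sum_{s\le k}c_{rs}\le\min\Big(k-1,\frac{k+1}2\Big)\le\frac23k. \tag{3}$$
The last inequality is strict unless $k=3$. Summing over $r\le j$ gives
$$\Sigma_{jk}:=\sum_{r\le j}\sum_{s\le k}c_{rs}\le\frac23jk$$
for $j\le k$. By symmetry this holds for all $j,k\le\ell$.

Put $a_k=x_k-x_{k+1}\ge0$. Then $x_r=\sum_{k\ge r}a_k$ and $\sigma=\sum_kka_k$, so
$$F=\sum_{j,k}a_ja_k\Sigma_{jk}\le\frac23\sum_{j,k}jk\,a_ja_k=\frac23\sigma^2. \tag{4}$$

**Equality for $n\ge4$.** Suppose equality holds in (4). The terms with $j=k$ force $a_k=0$ for $k\ne3$. Hence $\ell=3$, $x_1=x_2=x_3$ and $\Sigma_{33}=6$. Each $c_{rs}$ is at most $1$, by the Lemma with $p=1$, so $c_{12}=c_{13}=1$.

Put $H=E_1$ in the normal form above. We have $(\lambda_i+\lambda_j)^2\le2(\lambda_i^2+\lambda_j^2)\le1$, with equality throughout only if $\lambda_i=\lambda_j=\frac12$ and all other $\lambda$'s vanish. Therefore $E_1=\frac12D_1$, and $E_2,E_3$ form an orthonormal basis of $V_{12}=\operatorname{span}(D_2,D_3)$. Mixing $B_2$ and $B_3$ gives the stated form.

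Conversely, the $D_r$ are anticommuting orthogonal $4\times4$ matrices. So the triple $(D_1,D_2,D_3)$ has $\sigma=12$ and $F=6\cdot16=\frac23\sigma^2$.

**The case $n=3$.** Identify $v\in\mathbb R^3$ with the matrix of $v\times\cdot\,$, whose squared norm is $2|v|^2$. The commutator becomes the cross product. Thus $\ell\le3$ and $c_{rs}=\frac12$ for $r\ne s$, so
$$F=x_1x_2+x_1x_3+x_2x_3\le\tfrac13(x_1+x_2+x_3)^2 .$$
Equality holds exactly when $x_1=x_2=x_3$. Any two orthonormal bases of $\mathfrak o(3)$ differ by a mixing, which gives the stated form. This proves Theorem 1. ∎

## 3. The same proof in other settings

**Symmetric matrices.** For comparison with [GT, Lu, LZ], here is the original DDVV inequality. Let $H=\operatorname{diag}(\eta_i)$ have norm $1$ and let $Y$ be symmetric. Then
$$\|[H,Y]\|^2=\sum_{i<j}(\eta_i-\eta_j)^2\|P_{ij}Y\|^2,$$
where $P_{ij}$ now projects onto the line spanned by $e_ie_j^t+e_je_i^t$. By (2) with $\lambda_i=|\eta_i|$, the positive numbers among the $(\eta_i-\eta_j)^2-1$ have sum at most $1$. So the bound in the Lemma becomes $p+1$, the bound in (3) becomes $k$, and (4) gives $F\le\sigma^2$.

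**Compact Lie algebras.** The survey [GLTZ, Question 4.2] asks for DDVV-type inequalities on Lie algebras. Let $\mathfrak g$ be a nonabelian compact Lie algebra with an invariant inner product.

We use the standard root decomposition. Every $H\in\mathfrak g$ lies in a maximal abelian subalgebra $\mathfrak t$. There is an orthogonal splitting $\mathfrak g=\mathfrak t\oplus\bigoplus_\alpha V_\alpha$ over the positive roots $\alpha\in\mathfrak t$. Each $V_\alpha$ is a plane on which $[H,\cdot\,]$ is $\langle\alpha,H\rangle$ times a quarter-turn. Put $\kappa=\max\|\alpha\|^2$, which does not depend on $\mathfrak t$.

**Theorem 2.** *For $B_1,\dots,B_m\in\mathfrak g$ we have $F\le\frac23\kappa\sigma^2$. The constant is sharp for $m\ge3$.*

*Proof.* Let $\alpha\ne\beta$ be positive roots with $\|\alpha\|\le\|\beta\|$. They are not proportional, so the integer $2\langle\alpha,\beta\rangle/\|\beta\|^2$ has absolute value less than $2$. Hence $|\langle\alpha,\beta\rangle|\le\kappa/2$.

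The Gram matrix of a set $\Gamma$ of $q$ positive roots therefore has absolute row sums at most $\kappa(q+1)/2$. The same number bounds its largest eigenvalue, so for $\|H\|=1$,
$$\sum_{\alpha\in\Gamma}\langle\alpha,H\rangle^2\le\kappa\,\frac{q+1}2 .$$
Using this in place of (2) gives the Lemma, (3) and (4), with the bounds multiplied by $\kappa$.

If $\|\alpha\|^2=\kappa$, an orthonormal basis of $\mathbb R\alpha\oplus V_\alpha\cong\mathfrak{su}(2)$ has $c_{rs}=\kappa$ for $r\ne s$, and attains equality. ∎

For $\mathfrak u(n)$ with the Frobenius norm, $\kappa=2$. This recovers the constant $\frac43$ of [GXYZ].

## 4. The Simons-type inequality

Ge's geometric application follows from Theorem 1 and two Bochner formulas. These formulas are equivalent to the ones he obtains by moving frames. We derive them by treating the integrability tensor as a Yang–Mills field, as in [BL], whose values are Killing fields of the fibres.

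Let $\pi:M^{n+m}\to B^n$, $n\ge2$, be a Riemannian submersion with totally geodesic fibres, where $M$ is closed and connected. Write $\mathscr H,\mathscr V$ for the horizontal and vertical projections and $A$ for O'Neill's integrability tensor. Take local orthonormal frames $X_i$ of basic fields (horizontal lifts of fields on $B$) and $U_r$ of vertical fields. Define
$$A^r=\big(\langle A_{X_i}U_r,X_j\rangle\big)\in\mathfrak o(n),\qquad |A|^2=\sum_r\|A^r\|^2 .$$
Assume the Yang–Mills condition $\sum_i(\nabla^M_{X_i}A)_{X_i}=0$.

Let $\check\kappa$ be the largest eigenvalue of the curvature operator $\check R$ of $B$. Let $\check\lambda$ be the smallest eigenvalue of its Ricci tensor $\check r$, and $\hat\mu$ the largest eigenvalue of the Ricci tensor $\hat r$ of the fibre. Set $c=0$ if $n=2$ or $m=1$. Otherwise set $c=\frac13$ for $n=3$ and $c=\frac23$ for $n\ge4$.

**Theorem 3** ([Ge, Theorem 1.2]). *We have*
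$$\int_M|A|^2\Big(\frac c2|A|^2+2\hat\mu+\check\kappa-\check\lambda\Big)\ge0 .$$
*If equality holds and $A\not\equiv0$, then the following are true.*

**(a)** *The fibres have flat normal bundle, $|A|^2$ is constant, $\hat\mu=\frac c4|A|^2$, and $\check\lambda-\check\kappa=c|A|^2$.*

**(b)** *Suppose $c>0$ and put $d=\min(n,4)$. Then $m\ge3$, and at each point there are frames in which $(A^r)$ has the normal form of Theorem 1. In these frames, $\hat r=\hat\mu I$ on $\operatorname{span}(U_1,U_2,U_3)$, $\check r=\check\lambda I$ on $L=\operatorname{span}(X_1,\dots,X_d)$, and $\check R=\check\kappa I$ on $\Lambda^2L$. If $n\le5$, then $B$ has constant curvature.*

**(c)** *Suppose also that $m=3$. Then the fibres are mutually isometric and have constant curvature $a=\frac c8|A|^2$. If $n\le5$, the curvature of $B$ is $8a/(n-2)$. In the frames of (b), the sectional and Ricci curvatures of $M$ satisfy $K_{rs}=a$ and $R_{ir}=0$. Moreover:*

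* *If $n=3$, then $K_{ij}=-4a$, $R_{rs}=10a\delta_{rs}$ and $R_{ij}=0$. Also $K_{ir}=0$ when $i+r=4$, and $K_{ir}=4a$ otherwise.*
* *If $n=4$, then $\pi$ is covered by the Hopf fibration $S^7(1/\sqrt a)\to S^4(1/(2\sqrt a))$.*
* *If $n=5$, then for $i,j\le4$ we have $K_{ij}=-a/3$, $K_{i5}=8a/3$, $K_{ir}=a$ and $K_{5r}=0$. Also $R_{rs}=6a\delta_{rs}$, and the horizontal Ricci matrix is $\operatorname{diag}(\frac{14}3aI_4,\frac{32}3a)$.*

Since $\check\kappa=\check\lambda$ for $n=2$ and $\hat\mu=0$ for $m=1$, this contains all four of Ge's cases.

*Proof.* **Setup.** Let $X,Y$ be basic and $U,V$ vertical. Put
$$\xi(X,Y)=-A_XY=-\tfrac12\mathscr V[X,Y],\qquad\text{so that}\qquad \xi_{ij}=\sum_rA^r_{ij}U_r .$$
Since the fibres are totally geodesic, $\nabla_XV:=[X,V]$ equals $\mathscr V\nabla^M_XV$. Hence
$$X\langle U,V\rangle=\langle[X,U],V\rangle+\langle U,[X,V]\rangle .$$
This rule passes to brackets and linear combinations. As $\mathscr H[X,Y]$ is basic, it holds with $\xi(X,Y)$ in place of $X$. So each $\xi_{ij}$ is a Killing field on every fibre.

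Regard $\xi$ as a $2$-form on $B$ with values in vertical fields, and couple $\nabla$ with the Levi-Civita connection of $B$. The Jacobi identity shows that $\xi$ is closed and that the curvature of $\nabla$ on vertical fields is $V\mapsto-2[\xi(X,Y),V]$. The Yang–Mills condition says that $\xi$ is coclosed.

From now on repeated indices are summed. Put
$$Q^{rs}=[A^r,A^s],\qquad N^{rs}_{ij}=\langle\nabla^M_{U_s}\xi_{ij},U_r\rangle=-N^{sr}_{ij},$$
$$W=2\check r_{il}A^r_{ij}A^r_{lj}-\check R_{ijkl}A^r_{ij}A^r_{kl},\qquad \rho=\hat r(\xi_{ij},\xi_{ij}).$$
Our sign convention is that $\check R_{1212}$ is a sectional curvature.

**The inequality.** Using in turn closedness, coclosedness, and the Ricci and first Bianchi identities, we get
$$\langle\xi_{ij},\nabla_k\nabla_k\xi_{ij}\rangle=2\langle\xi_{ij},\nabla_k\nabla_i\xi_{kj}\rangle=2\langle\xi_{ij},[\nabla_k,\nabla_i]\xi_{kj}\rangle=W-4\langle\xi_{ij},[\xi_{ki},\xi_{kj}]\rangle .$$
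The last inner product equals $2(A^sA^r)_{kj}N^{rs}_{kj}=-\langle Q,N\rangle$. This gives the first formula below, and the second is Bochner's formula for Killing fields:
$$\tfrac12\Delta^{\mathscr H}|A|^2=|\nabla\xi|^2+W+4\langle Q,N\rangle,\qquad \tfrac12\Delta^{\mathscr V}|A|^2=|N|^2-\rho. \tag{5}$$
Here $\Delta^{\mathscr H}f=\operatorname{div}(\mathscr H\operatorname{grad}f)$ and $\Delta^{\mathscr V}f=\operatorname{div}(\mathscr V\operatorname{grad}f)$. Add four times the second formula to the first and integrate:
$$\int_M\big(|Q|^2+4\rho-W\big)=\int_M\big(|\nabla\xi|^2+|2N+Q|^2\big)\ge0 .$$
Theorem 1 and the definitions of the eigenvalues give
$$|Q|^2\le c|A|^4,\quad \rho\le\hat\mu|A|^2,\quad \check r_{il}A^r_{ij}A^r_{lj}\ge\check\lambda|A|^2,\quad \check R_{ijkl}A^r_{ij}A^r_{kl}\le2\check\kappa|A|^2. \tag{6}$$
The inequality follows. Equality forces $\nabla\xi=0$, $N=-Q/2$, and equality throughout (6) at every point.

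**(a)** We have $\nabla^M_VX_i=\langle\xi_{ij},V\rangle X_j$. So the normal curvature of a fibre, evaluated on $(U_s,U_r)$, has matrix $2N^{rs}+Q^{rs}=0$. Also $X_k|A|^2=0$ and $U_s|A|^2=-\langle A^r,[A^r,A^s]\rangle=0$, so $|A|^2$ is constant. Now (5) reads $W=2|Q|^2$ and $\rho=\frac14|Q|^2$. With equality in (6), these are the two stated identities.

**(b)** Theorem 1 gives $m\ge3$ and the normal form. By equality in (6), each $\xi_{ij}$ lies in the $\hat\mu$-eigenspace of $\hat r$. Likewise each column of each $A^r$ lies in the $\check\lambda$-eigenspace of $\check r$, and each $A^r$ lies in the $\check\kappa$-eigenspace of $\check R$.

The $\xi_{ij}$ span $\operatorname{span}(U_1,U_2,U_3)$, and the columns span $L$. The $A^r$ span $\Lambda^2L$ if $d=3$, and its self-dual half if $d=4$. In the latter case, the first Bianchi identity shows that $\check R$ has the same trace $3\check\kappa$ on the anti-self-dual half. Since $\check\kappa$ is the largest eigenvalue, $\check R=\check\kappa I$ there too.

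If $n=5$, then for each $i\le4$ the sectional curvature $\check K_{i5}$ equals $b:=\check\lambda-3\check\kappa$, and $b\le\check\kappa$. But $3\check\kappa+b=\check\lambda\le\check r_{55}=4b$, so $b=\check\kappa$. Thus $\check R=\check\kappa I$ whenever $n\le5$. By (a), $(n-2)\check\kappa=c|A|^2$ is then constant.

**(c)** The fibres are three-dimensional and Einstein, so they have constant curvature $a=\hat\mu/2$. They are mutually isometric because the flows of basic fields preserve the fibre metrics. The listed values follow by substituting the normal forms into O'Neill's formulas [ON; Be, Chapter 9]. With all sums written out, these are
$$K_{rs}=\hat K_{rs},\qquad K_{ir}=\sum_j(A^r_{ij})^2,\qquad K_{ij}=\check K_{ij}-3\sum_r(A^r_{ij})^2,$$
$$R_{ir}=0,\qquad R_{rs}=\hat r_{rs}+\langle A^r,A^s\rangle,\qquad R_{ij}=\check r_{ij}-2\sum_{r,k}A^r_{ik}A^r_{jk}.$$
In the normal forms, $t^2=4a$ for $n=3$ and $t^2=a$ for $n\ge4$.

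Finally let $n=4$. O'Neill's equations determine the full curvature tensor of $M$ from the curvatures of the base and fibre together with $A$, $\nabla\xi$ and $N$. The stated Hopf fibration has $|A|^2=12a$, $\hat\mu=2a$, $\check\kappa=4a$ and $\check\lambda=12a$, so it also attains equality. By what we have proved, it has the same data as $\pi$ in the frames of (b). Hence $M$ has constant curvature $a$.

So $\pi$ lifts to a Riemannian submersion $S^7(1/\sqrt a)\to S^4(1/(2\sqrt a))$. Its fibres are totally geodesic, and they are connected because $S^4$ is simply connected. As in [Ge], we finish with the theorem of Escobales and Ranjan [Es, Ra] that every such submersion is the Hopf fibration up to isometries. ∎
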